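\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}

\title{Velocity, Increments, Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Constantin's structure function criterion for the three dimensional Navier-Stokes equations, with its explicit bounds. A pointwise inequality for the velocity takes the place of the local representation of the pressure. His pressure criterion follows from the same energy estimate.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{pis}, Constantin showed that a viscous incompressible flow stays smooth as long as a second order structure function, or else the pressure, does not concentrate on small sets. We prove these results by more elementary means. The equations are
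\begin{equation}\label{nse}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
posed in $\R^3$, with $\nu>0$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and unmarked integrals are over $\R^3$. The letter $C$ denotes constants which depend only on the exponents involved.

Throughout, $u$ is a strong solution on $[0,T)$, $T<\infty$, that is, $u\in C([0,T'];H^1)\cap L^2(0,T';H^2)$ for every $T'<T$. We take for granted the local theory \cite{giga,rrs}: for $t>0$ the solution is smooth with values in every $H^k$; it is continuous in $L^q$ up to $t=0$ if $u_0\in L^q$, $3\le q<\infty$; and it continues past $T$ if $\|\nabla u\|_2$ remains bounded. The energy identity and $\|u\|_3^2\le\|u\|_2\|u\|_6\le C\|u\|_2\|\nabla u\|_2$ give
\begin{equation}\label{energy}
\|u(t)\|_2\le\|u_0\|_2,\qquad \int_0^T\|u\|_3^4\,dt\le C\nu^{-1}\|u_0\|_2^4 .
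\end{equation}
The pressure is $p=R_iR_j(u_iu_j)$, where $R_i$ are the Riesz transforms. The operators $R_iR_j$ are of weak type $(1,1)$ and are bounded in $L^s$ for $1<s<\infty$ \cite{stein}, so
\begin{equation}\label{riesz}
\|p\|_s\le C\|u\|_{2s}^2,\qquad 1<s<\infty .
\end{equation}

A classical way to ensure regularity is to ask that the velocity be small in $L^3$ above some level $M(t)\ge0$:
\begin{equation}\label{level}
\int_{\{|u|>M(t)\}}|u(x,t)|^3dx\le (c_0\nu)^3,\qquad \int_0^TM(t)^2dt<\infty .
\end{equation}
Indeed, $\|\nabla u\|_6\le C\|\Delta u\|_2$, so for a small absolute constant $c_0$, which we now fix, \eqref{level} gives $\|u\cdot\nabla u\|_2\le M\|\nabla u\|_2+\frac\nu2\|\Delta u\|_2$. Testing \eqref{nse} with $-\Delta u$ then yields
\begin{equation}\label{enstrophy}
\frac{d}{dt}\|\nabla u\|_2^2\le \frac{M^2}{\nu}\|\nabla u\|_2^2 ,
\end{equation}
and the solution continues past $T$. Conditions of this type go back to Beir\~ao da Veiga \cite{bdv97}. The case of constant $M$ is in the introduction of \cite{pis}, where the argument is traced to Foias. For the pressure, Chae and Lee \cite{cl} treated smallness in $L^\infty(0,T;L^{3/2})$, and Berselli and Galdi \cite{bg} the scale invariant conditions with space exponent larger than $\frac32$.

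The main result of \cite{pis} concerns the structure function
\begin{equation}\label{S2}
S_2(x,r)=\frac1{4\pi}\int_{|y|\le 2r}|\delta_yu(x)|^2\,\frac{dy}{|y|^3},\qquad \delta_yu(x)=u(x+y)-u(x).
\end{equation}
Suppose that the cutoff scale $r(t)$ has $r^{-4}\in L^1(0,T)$, as the Kolmogorov length does, and that the integral of $S_2^{3/2}$ over any set of measure at most $\delta$ is below a fixed small multiple of $\nu^3$. Then $u$ obeys explicit bounds in $L^3$ and in $L^q$, $q\ge4$. These are the first two theorems of \cite[Section~4]{pis}, and both are contained in Theorem~\ref{main} below.

The only earlier proof we know is the original one. It rests on a local formula $p=\beta+\pi$, derived in \cite{local} from identities for spherical averages, in which $\beta$ is an average of $p$ and $\pi$ is quadratic in the increments of $u$. It needs bounds for $\beta$ in $\dot H^1$, $L^\infty$ and $L^q$, bounds for $\pi$, and separate arguments for $q=3$ and $q\ge4$.

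Our observation is that the pressure need not be decomposed. Wherever the velocity is large, $S_2$ bounds $|u|^2$ itself (Lemma~\ref{point}). Consequently the structure function condition implies the classical condition \eqref{level}, and regularity follows at once from \eqref{enstrophy}. The explicit bounds come from one $L^q$ estimate, valid for all $q\ge3$ (Proposition~\ref{lq}). The same estimate gives the pressure criterion of \cite{pis} (Theorem~\ref{pressure}) and its criterion on time dependent regions (Theorem~\ref{regions}).

The tools are familiar. Comparing a field with its local average by means of increments is the starting point of \cite{cet}. Separating scales at a time dependent dissipation length is the idea of Cheskidov and Shvydkoy \cite{cs}, who work with Littlewood-Paley projections. The $L^q$ energy method is that of \cite{bdv87}; see also \cite{rs}. Using a hypothesis on one factor of the pressure and \eqref{riesz} on the other is a standard device, found for instance in \cite{py}. What we add is the reduction of Constantin's condition to \eqref{level}.

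\section{The velocity}

The following inequality uses neither the equations nor incompressibility.

\begin{lemma}\label{point}
Let $u\in L^3(\R^3)$ and $r>0$. At every point where $|u(x)|\ge r^{-1}\|u\|_3$ we have
\begin{equation}\label{uS2}
|u(x)|^2\le 12\,S_2(x,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\{|y|\le2r\}$. Then $|Q|\ge(2r)^3$, and $|Q|\ge\frac{4\pi}{3}|y|^3$ for $y\in Q$. We average the inequality $|u(x)|\le|u(x+y)|+|\delta_yu(x)|$ over $y\in Q$ and apply H\"older's inequality:
\[
|u(x)|\le\Big(\frac1{|Q|}\int_Q|u(x+y)|^3dy\Big)^{\frac13}+\Big(\frac1{|Q|}\int_Q|\delta_yu(x)|^2dy\Big)^{\frac12}
\le\frac{\|u\|_3}{2r}+\sqrt{3S_2(x,r)} .
\]
By assumption, the first term on the right is at most $\frac12|u(x)|$.
\end{proof}

\section{Conditional regularity}

Smallness above a level controls the $L^q$ norms, whether it is imposed on $|u|^2$ or on $|p|$.

\begin{prop}\label{lq}
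Let $3\le q<\infty$. There is a constant $c\in(0,c_0]$, depending only on $q$, with the following property. Let $f=|u|^2$ or $f=|p|$, let $0\le M\in L^2(0,T)$, and assume
\begin{equation}\label{flevel}
\int_{\{f>M(t)^2\}}f(x,t)^{\frac32}dx\le(c\nu)^3,\qquad 0<t<T.
\end{equation}
Then, for $0\le t<T$,
\begin{equation}\label{lqbound}
\|u(t)\|_q\le\|u_0\|_q\exp\Big(\frac C\nu\int_0^tM^2ds\Big).
\end{equation}
\end{prop}

\begin{proof}
Set
\[
Y=\int|u|^q,\qquad D=\int|u|^{q-2}|\nabla u|^2,\qquad h=\big(|p|+|u|^2\big)^{\frac q2}.
\]
By \eqref{riesz}, and by the Sobolev inequality applied to $|u|^{q/2}$,
\begin{equation}\label{h}
\|h\|_1\le CY,\qquad \|h\|_3\le C\|u\|_{3q}^q\le CD .
\end{equation}
We test \eqref{nse} with $|u|^{q-2}u$. The transport term vanishes, the viscous term is at least $\nu D$, and after an integration by parts the pressure contributes $\int p\,u\cdot\nabla|u|^{q-2}$ to the right hand side. Hence
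\begin{equation}\label{evol}
\frac1qY'+\nu D\le(q-2)\int|p|\,|u|^{q-2}|\nabla u|\le\frac\nu2D+\frac C\nu\int p^2|u|^{q-2}.
\end{equation}
The last integral is at most $C\int fh$. For $f=|p|$ this holds pointwise. For $f=|u|^2$ it follows from H\"older's inequality and \eqref{riesz}:
\[
\int p^2|u|^{q-2}\le\|p\|_{\frac{q+2}2}^2\|u\|_{q+2}^{q-2}\le C\int|u|^{q+2}\le C\int fh .
\]
We split at the level $f=M^2$ and use \eqref{flevel} and \eqref{h}:
\begin{equation}\label{split}
\int fh\le M^2\|h\|_1+\Big(\int_{\{f>M^2\}}f^{\frac32}\Big)^{\frac23}\|h\|_3\le CM^2Y+Cc^2\nu^2D .
\end{equation}
For $c$ small the dissipation in \eqref{evol} absorbs the last term. This leaves $Y'\le C\nu^{-1}M^2Y$, which integrates to \eqref{lqbound}.
\end{proof}

The choice $f=|p|$ gives both finite uniform integrability theorems of \cite[Section~3]{pis}.

\begin{thm}[Constantin]\label{pressure}
Let $3\le q<\infty$, let $c$ be the constant of Proposition~\ref{lq}, and let $\delta>0$. Assume that $\int_A|p(x,t)|^{3/2}dx\le(c\nu)^3$ for all $t<T$ and all measurable sets $A$ with $|A|\le\delta$. Then
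\[
\|u(t)\|_q\le\|u_0\|_q\exp\Big(\frac{Ct\|u_0\|_2^2}{\nu\delta}\Big),\qquad 0\le t<T .
\]
\end{thm}

\begin{proof}
The weak type bound and \eqref{energy} give $|\{|p|>M^2\}|\le C_1M^{-2}\|u_0\|_2^2$ with an absolute constant $C_1$. So \eqref{flevel} holds with $f=|p|$ and $M^2=C_1\delta^{-1}\|u_0\|_2^2$.
\end{proof}

\begin{rem}
The Ladyzhenskaya-Prodi-Serrin conditions for the pressure \cite{bg,pis} are also covered, with no distinction of cases. For $\frac32<s<\infty$ we have $\int_{\{|p|>M^2\}}|p|^{3/2}\le M^{3-2s}\|p\|_s^s$. Thus \eqref{flevel} holds with $M^2=(c\nu)^{-\frac6{2s-3}}\|p\|_s^{\frac{2s}{2s-3}}$, and \eqref{lqbound} applies whenever this is integrable in time.
\end{rem}

\section{Structure function}

Let $r(t)$ be positive and measurable, and put $\Gamma(t)=\big(\int_0^tr^{-4}ds\big)^{1/2}$. Given $\delta>0$ and $K>0$, we consider the condition
\begin{equation}\label{S2cond}
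\int_AS_2(x,r(t))^{\frac32}dx\le\Big(\frac\nu K\Big)^3\qquad\text{for all } t<T \text{ and all measurable } A \text{ with } |A|\le\delta .
\end{equation}
In \cite{pis} this is required of $S_2(x,2r(t))$. That implies \eqref{S2cond}, since $S_2$ is nondecreasing in $r$.

\begin{thm}[Constantin]\label{main}
Let $3\le q<\infty$. There is a constant $K$, depending only on $q$, such that \eqref{S2cond} and $\Gamma(T)<\infty$ imply
\begin{equation}\label{mainbound}
\|u(t)\|_q\le\|u_0\|_q\exp\Big(\frac{Ct\|u_0\|_2^2}{\nu\delta}+C\nu^{-\frac32}\|u_0\|_2^2\,\Gamma(t)\Big),\qquad 0\le t<T,
\end{equation}
and $u$ continues past $T$ as a strong solution. In particular, for $q=3$ the constants are absolute, and $u$ is bounded in $L^\infty(0,T;L^3)$ in terms of $\nu$, $T$, $\delta$, $\Gamma(T)$, $\|u_0\|_2$ and $\|u_0\|_3$ alone.
\end{thm}

\begin{proof}
We take $K=4/c$, with $c$ from Proposition~\ref{lq}, and
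\begin{equation}\label{M}
M(t)^2=\frac{\|u_0\|_2^2}{\delta}+\frac{\|u(t)\|_3^2}{r(t)^2},\qquad A=\{x:\ |u(x,t)|>M(t)\}.
\end{equation}
Because of the first term, Chebyshev's inequality gives $|A|\le\delta$. Because of the second, Lemma~\ref{point} applies at every point of $A$. Therefore
\[
\int_A|u|^3dx\le12^{\frac32}\int_AS_2(x,r(t))^{\frac32}dx\le(c\nu)^3 .
\]
By the Cauchy-Schwarz inequality and \eqref{energy},
\begin{equation}\label{intM}
\int_0^t\frac{\|u\|_3^2}{r^2}\,ds\le C\nu^{-\frac12}\|u_0\|_2^2\,\Gamma(t).
\end{equation}
Now Proposition~\ref{lq} with $f=|u|^2$ gives \eqref{mainbound}. Since $c\le c_0$, we have also verified \eqref{level}, so the solution continues past $T$ by \eqref{enstrophy}.
\end{proof}

\begin{rem}
It is enough that $r^{-3}$ be integrable. Indeed, the average of $|u|$ over $x+Q$ is also at most $\frac12r^{-3/2}\|u\|_2$, so \eqref{uS2} holds wherever $|u(x)|\ge r^{-3/2}\|u\|_2$. The proof above then gives \eqref{enstrophy} and \eqref{lqbound} with $M^2=\|u_0\|_2^2(\delta^{-1}+r^{-3})$. For the dissipation wavenumber of \cite{cs}, the corresponding exponent is $\frac52$.
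\end{rem}

\begin{rem}
In \cite{pis} the term containing $\Gamma$ is printed without a constant, although the proof there produces one. The printed form is true as well, since enlarging $K$ makes this constant as small as we like. To see this, let $k=|Q|^{-1}\mathbf 1_Q$, let $k_j$ be its $j$-th convolution power, and let $g=\sqrt{3S_2(\cdot,r)}$. The averaging in Lemma~\ref{point} gives $|u|\le k*|u|+g$, and by iteration
\[
|u|\le\|k_N\|_{\frac32}\|u\|_3+g_N,\qquad g_N=g+k_1*g+\dots+k_{N-1}*g .
\]
The class of sets in \eqref{S2cond} is translation invariant, so $\|g_N\|_{L^3(A)}\le\sqrt3N\nu/K$ when $|A|\le\delta$. By interpolation and scaling, $\|k_N\|_{3/2}\le\|k_N\|_2^{2/3}=\varepsilon_N/r$, where $\varepsilon_N$ depends only on $N$. Since $|\widehat k|<1$ away from the origin, Plancherel's theorem and dominated convergence give $\varepsilon_N\to0$. We multiply the second term of $M^2$ in \eqref{M} by $4\varepsilon_N^2$. Then $|u|\le2g_N$ on $A$, and the proof goes through with $K=4N/c$.
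\end{rem}

\subsection{Regions of high velocity and high gradient}

The last theorem of \cite{pis} restricts the increments only on the set
\[
B(t)=\{x:\ |u(x,t)|\ge U(t),\ |\nabla u(x,t)|\ge G(t)\}.
\]
It corresponds to a third choice of $f$.

\begin{thm}[Constantin]\label{regions}
Let $4\le q<\infty$, and let $U$, $G$, $r$ be positive measurable functions with $U^2+G+r^{-4}\in L^1(0,T)$. There is a constant $c>0$, depending only on $q$, such that
\begin{equation}\label{Bcond}
\int_{|y|\le r(t)}\|\delta_yu(t)\|_{L^3(B(t))}^2\,\frac{dy}{|y|^3}\le(c\nu)^2,\qquad 0<t<T,
\end{equation}
implies
\[
\|u(t)\|_q\le\|u_0\|_q\exp\Big(\frac C\nu\int_0^tU^2ds+C\int_0^tG\,ds+C\nu^{-\frac32}\|u_0\|_2^2\,\Gamma(t)\Big),\qquad 0\le t<T.
\]
\end{thm}

\begin{proof}
Let $f=|u|^2\mathbf 1_{\{|\nabla u|\ge G\}}$ and $M^2=U^2+4r^{-2}\|u\|_3^2$. The set $\{f>M^2\}$ lies in $B(t)$, and on it Lemma~\ref{point} gives
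\[
f(x)\le12\,S_2(x,r/2)\le\int_{|y|\le r}|\delta_yu(x)|^2\,\frac{dy}{|y|^3}.
\]
By Minkowski's inequality in $L^{3/2}(B(t))$, \eqref{Bcond} implies \eqref{flevel}, and hence \eqref{split}, for this $f$.

We return to the first inequality in \eqref{evol}. The region $|\nabla u|<G$ contributes at most $CG\|h\|_1\le CGY$. On its complement we use Young's inequality as before. There $p^2|u|^{q-2}=f\,p^2|u|^{q-4}\le fh$, because $q\ge4$. Thus
\[
\frac1qY'+\frac\nu2D\le CGY+\frac C\nu\int fh\le C\Big(G+\frac{M^2}\nu\Big)Y+Cc^2\nu D .
\]
We take $c$ small, integrate in time, and use \eqref{intM}.
\end{proof}

\begin{rem}
For $q=4$ the bound is finite for every strong solution. It gives \eqref{level} with a constant level, since $\int_{\{|u|>M\}}|u|^3\le M^{-1}\|u\|_4^4$, and so $u$ continues past $T$. Interpolation with \eqref{energy} also gives $u\in L^\infty(0,T;L^3)$. This is the conclusion of the companion theorem in \cite[Section~4.4]{pis}, which assumes $U\in L^4(0,T)$ and is noted there to be the weaker of the two. For that variant our $L^3$ bound involves $\|u_0\|_4$, whereas the one in \cite{pis} involves $\|u_0\|_3$.
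\end{rem}

\end{document}
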